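\documentclass[11pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\F}{\mathbf{F}}

\begin{document}
\title{Minimal Penner dilatations on punctured surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the least dilatation produced by Penner's construction on an orientable surface of any genus with any number of punctures.
We also describe how it behaves as either parameter grows, which answers a question of Liechti.
\end{abstract}
\maketitle

\section{Introduction}
A \emph{pseudo-Anosov} mapping class has a representative that preserves two transverse measured foliations and scales their measures by $\lambda>1$ and $\lambda^{-1}$, see~\cite{Th}.
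The factor $\lambda$ is called its \emph{dilatation}.
Penner showed how to obtain such classes as products of Dehn twists~\cite{Pe}.
We write $\lambda_{g,p}$ for the least dilatation his construction yields on the orientable surface $\Sigma_{g,p}$ of genus $g$ with $p$ punctures, and we define $\mu_{g,p}>0$ by
$$\lambda_{g,p}+\lambda_{g,p}^{-1}=2+\mu_{g,p}^2.$$

Leininger proved that $\lambda_{g,p}\ge\sqrt5$~\cite{Le}.
Liechti computed $\lambda_{g,0}=\lambda_{g,1}$, showed that the numbers $\lambda_{g,p}$ are bounded, and asked for their asymptotic behaviour for fixed $p>1$~\cite{Li}.
Closed nonorientable surfaces were later treated by Liechti and Strenner~\cite{LS}.
On punctured surfaces, Contractor and Reed solved the corresponding problem for Thurston's construction with just two curves~\cite{CR}.

In this article, we determine $\lambda_{g,p}$ for all $g$ and $p$. The answer is a recursion of continued fraction type.
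For $x>0$, let $\iota(t)=1/(x-t)$ if $t<x$ and $\iota(t)=\infty$ otherwise.
Define $B_{k,n}(x), W_{k,n}(x)\in[0,\infty]$ as follows. Set $B_{-1,n}=\infty$ for all $n$, and $B_{k,n}=W_{k,n}=0$ for $k\ge0$ and $n\le0$. For $k\ge0$ and $n\ge1$, set
\begin{equation}
\label{recursion}
\begin{aligned}
B_{k,n}&=\min_{i,j}\Big(B_{k-i,n-j}+\min\big\{\iota(B_{i-1,j-1}),\ \iota(W_{i,j-1})\big\}\Big),\\
W_{k,n}&=\min_{i,j}\Big(W_{k-i,n-j}+\min\big\{\iota(B_{i-1,j-1}),\ 4\iota(W_{i,j-2})\big\}\Big),
\end{aligned}
\end{equation}
where $0\le i\le k$ and $1\le j\le n$.

Throughout, we assume that $p\ge1$, and that $p\ge4$ if $g=0$.
Nothing is lost, since $\lambda_{g,0}=\lambda_{g,1}$ and spheres with at most three punctures carry no pseudo-Anosov classes.

\begin{thm}
\label{main}
For all $g$ and $p$, the number $\mu_{g,p}$ is the unique positive solution of
$$W_{g,\,2g+p-2}(x)=x.$$
The dilatation $\lambda_{g,p}$ is attained by a product of two multitwists whose intersection graph is a tree with single and double edges.
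\end{thm}

In many cases, we can name the minimiser. For $g\ge1$ and $4\le p\le g+4$, put
$$\rho=\frac{p-4}{g},\qquad m_i=\left\lfloor i\rho+\tfrac12\right\rfloor.$$
Start with a path $u_1v_1u_2\cdots v_{g-1}u_g$. Attach two leaves to $u_1$, two leaves to $u_g$, and then $m_i-m_{i-1}$ further leaves to each $u_i$. Call the resulting tree $T_{g,p}$.

\begin{thm}
\label{explicit}
Let $g\ge1$.
\begin{enumerate}
\item[(a)] We have $\mu_{g,1}=2\cos\frac{\pi}{2g+1}$, $\mu_{g,2}=2\cos\frac{\pi}{2g+2}$ and $\mu_{g,3}=2\cos\frac{\pi}{4g+2}$.
\item[(b)] For $4\le p\le g+4$, the number $\mu_{g,p}$ is the spectral radius of $T_{g,p}$. In particular, $\lambda_{g,4}=3+2\sqrt2$ and $\lambda_{g,g+4}=\frac{7+3\sqrt5}{2}$.
\item[(c)] We have $\lambda_{g,2g+4}=4+\sqrt{15}$ and $\lambda_{g,6g+6}=5+2\sqrt6$.
\item[(d)] On the sphere, $\mu_{0,p}=4\cos\frac{\pi}{\lceil p/2\rceil+1}$.
\end{enumerate}
\end{thm}

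The value of $\mu_{g,1}$ is Liechti's theorem. He also suggested that Dynkin diagrams and cycles might give the minima for $p\le4$, which parts (a) and (b) confirm. The following corollary answers his question.

\begin{cor}
\label{largegenus}
For fixed $p\le4$, the sequence $\lambda_{g,p}$ tends to $3+2\sqrt2$.
For fixed $p\ge5$, it is strictly decreasing for $g\ge p-4$ and tends to the solution $\lambda\approx6.0714$ of $\lambda+\lambda^{-1}=4+\sqrt5$.
In the range $4\le p\le g+4$, the number $\lambda_{g,p}$ is a strictly increasing function of $\rho$ alone, and this function is discontinuous at every rational $\rho\in(0,1)$.
\end{cor}

The limit $6.0714\ldots$ corresponds to Hoffman's limit point $\sqrt{2+\sqrt5}$ of spectral radii of graphs~\cite{Ho}. It also appears in a conjecture on nonorientable surfaces in~\cite{LS}.
Our last result is an estimate that holds uniformly in both parameters.

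\begin{thm}
\label{uniform}
For all $g$ and $p$, we have $\mu_{g,p}=4\cos(\pi/N_{g,p})$ for a real number $N_{g,p}$ with
$$1\le N_{g,p}-\frac{p}{12g+2}<11.$$
In particular, the supremum of all $\lambda_{g,p}$ is $9+4\sqrt5$. It is not attained, and it is approached exactly when $p/(g+1)\to\infty$.
\end{thm}

\begin{remark}
Outside the cases of Theorem~\ref{explicit}, our answer is a recursion and not a closed formula. The discontinuities in Corollary~\ref{largegenus} suggest that no simple formula exists.
The recursion is effective: deciding whether $\mu_{g,p}<x$ takes $O((g+1)^2(g+p)^2)$ arithmetic operations and comparisons.
\end{remark}

\begin{remark}
Among connected simple graphs of given order, the spectral radius is known to be minimised by a tree if one prescribes a large independence number~\cite{LG} or the matching number~\cite{LLT}. The minimisers are studied in~\cite{XHSZ, HHL, LLT}.
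Our problem differs in two ways. Multiple edges are allowed, and they are needed when $p$ is large.
Moreover, the genus only bounds the \emph{rank} of the intersection graph, which can be far smaller than its matching number.
Cutting a cycle may raise the rank, and overcoming this is the main step in the proof of Theorem~\ref{main}.
\end{remark}

\subsection{Penner's construction}
We follow the conventions of~\cite{Li}. Let $\alpha$ and $\beta$ be multicurves on $\Sigma_{g,p}$ in minimal position, neither of which has parallel components.
Suppose that they \emph{fill}, that is, every complementary region is a disc with at most one puncture.
Their \emph{intersection graph} $\Gamma$ has a vertex for each component and an edge for each intersection point. It is connected and bipartite.
Let $A$ be its adjacency matrix, and let $R_v$ be the matrix that agrees with $A$ in row $v$ and vanishes elsewhere.
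Consider a product of positive Dehn twists along components of $\alpha$ and negative Dehn twists along components of $\beta$ in which every component occurs.
Penner's theorem says that this product is pseudo-Anosov, and that its dilatation is the spectral radius of the corresponding product of the matrices $\mathrm{Id}+R_v$~\cite{Pe}.

\subsection{Outline}
Section~\ref{graphs} translates dilatations into spectral radii of graphs.
In Section~\ref{trees}, we replace an arbitrary intersection graph by a tree without raising its rank or its spectral radius.
In Section~\ref{filling}, we realise the best tree on $\Sigma_{g,p}$ and prove Theorem~\ref{main}.
Section~\ref{few} treats $p\le g+4$ by means of a circle homeomorphism, and Section~\ref{many} treats larger $p$.

\section{Intersection graphs}
\label{graphs}
Graphs are finite and have no loops, but they may have parallel edges. A \emph{leaf} is a vertex with exactly one neighbour.
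For a graph $\Gamma$ with adjacency matrix $A(\Gamma)$, let $e(\Gamma)$ be the number of edges, counted with multiplicity, and let $\mu(\Gamma)$ be the spectral radius of $A(\Gamma)$.
Modulo two, $A(\Gamma)$ is an alternating form, and we denote its rank by $2r(\Gamma)$.

If a set $C$ of vertices meets all edges of odd multiplicity, then $r(\Gamma)\le|C|$.
If these edges form a forest, then $r(\Gamma)$ is its matching number, so by K\H{o}nig's theorem there is such a set with $|C|=r(\Gamma)$.
We also recall that $\mu$ strictly decreases on passing to a proper subgraph of a connected graph~\cite{BH}.

We bound spectral radii by the labelling method of Lu and Man~\cite{LM}.
A \emph{system of loads} assigns to every edge $\varepsilon$ with ends $u,v$ two positive numbers $\ell(u,\varepsilon)$ and $\ell(v,\varepsilon)$ with product one.
The \emph{total load} at $u$ is $\sum_\varepsilon\ell(u,\varepsilon)$.
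If $\Gamma$ is connected with Perron--Frobenius eigenvector $\xi$, the \emph{Perron loads} $\ell(u,\varepsilon)=\xi_v/\xi_u$ have total $\mu(\Gamma)$ at every vertex.

\begin{lem}
\label{loads}
If a connected graph $\Gamma$ has a system of loads with all totals at most $x$, then $\mu(\Gamma)\le x$. The inequality is strict if some total is less than $x$.
\end{lem}

\begin{proof}
Sum the inequality $2\xi_u\xi_v\le\ell(u,\varepsilon)\xi_u^2+\ell(v,\varepsilon)\xi_v^2$ over all edges.
\end{proof}

The next lemma says that the bipartite order of twisting is the best one. McMullen proved an analogous statement for classical Coxeter elements~\cite{Mc}.

\begin{lem}
\label{order}
Every dilatation $\lambda$ obtained from Penner's construction with intersection graph $\Gamma$ satisfies $\lambda+\lambda^{-1}\ge2+\mu(\Gamma)^2$. Equality holds for the product of the two multitwists.
\end{lem}

\begin{proof}
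Omitting a factor $\mathrm{Id}+R_v$ does not increase any entry of the matrix product, so we may assume that each factor occurs once.
The product is entrywise at least $\mathrm{Id}+A$, so it has a positive eigenvector $y$ for $\lambda$.
Apply the factors to $y$ one at a time. The coordinate $u$ changes only once, from $y_u$ to $\lambda y_u$. Hence
$$(\lambda-1)y_u=\sum_{v\text{ before }u}A_{uv}\lambda y_v+\sum_{v\text{ after }u}A_{uv}y_v.$$
Thus the loads $\lambda^{\pm1/2}y_v/y_u$, with the positive sign if $v$ comes before $u$, have total $\lambda^{1/2}-\lambda^{-1/2}$ at every vertex $u$. Lemma~\ref{loads} gives the inequality.
If one multicurve comes entirely before the other, multiplying its coordinates by $\lambda^{1/2}$ turns $y$ into a positive eigenvector of $A$ for $\lambda^{1/2}-\lambda^{-1/2}$.
\end{proof}

To \emph{split} a vertex $w$ is to replace it by two vertices $w'$ and $w''$ and to distribute the edges at $w$ among them, each receiving at least one.
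This preserves bipartiteness and the number of edges.

\begin{lem}
\label{split}
Let $\Gamma'$ be a connected graph obtained from $\Gamma$ by splitting $w$. Then $\mu(\Gamma')<\mu(\Gamma)$.
Let $a$ be the vector over $\F_2$, indexed by the vertices of $\Gamma$, that counts the edges to $w'$. If $a$ lies in the image of $A(\Gamma)$ modulo two, then $r(\Gamma')\le r(\Gamma)$.
\end{lem}

\begin{proof}
The first claim follows from Lemma~\ref{loads}, using the Perron loads of $\Gamma$.
Write $\delta_v$ for the basis vector of a vertex $v$, and let $a=A(\Gamma)y$.
Consider the linear map that sends $\delta_{w'}$ to $y$, sends $\delta_{w''}$ to $\delta_w+y$ and fixes the other basis vectors.
Since $a_w=0$, it pulls back the form $A(\Gamma)$ to $A(\Gamma')$.
\end{proof}

\section{Reduction to trees}
\label{trees}
A \emph{coloured tree} is a graph obtained from a tree by colouring each vertex black or white and then doubling every edge that has two white ends. Adjacent vertices may have the same colour.
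A coloured tree $T$ has at least $r(T)$ black vertices.

\begin{prop}
\label{reduction}
For every connected bipartite graph $\Gamma_0$, there is a coloured tree $T$ with at most $r(\Gamma_0)$ black vertices such that $e(T)=e(\Gamma_0)$ and $\mu(T)\le\mu(\Gamma_0)$.
\end{prop}

\begin{proof}
Among all connected bipartite graphs $\Gamma$ with
$$e(\Gamma)=e(\Gamma_0),\qquad r(\Gamma)\le r(\Gamma_0),\qquad\mu(\Gamma)\le\mu(\Gamma_0),$$
choose one with the largest number of vertices. By Lemma~\ref{split}, it has the following property.
\begin{itemize}
\item[$(*)$] No splitting of $\Gamma$ with connected result has its vector $a$ in the image of $A(\Gamma)$ modulo two.
\end{itemize}
In particular, the removal of any two parallel edges disconnects $\Gamma$. Otherwise, we could split them off at one end, with $a=0$.
So all multiplicities are at most two, and double edges are bridges of the underlying simple graph.

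Suppose first that this simple graph is a tree. Colour $r(\Gamma)$ vertices black so that every single edge has a black end, and colour the others white.
If a double edge had a black end, we could split off one of its two edges at the other end. The black vertices would still meet all single edges, and this contradicts the choice of $\Gamma$.
Hence $\Gamma$ is a coloured tree, and we are done.

Otherwise, $\Gamma$ has a $2$-connected block $H$ with at least three vertices, and $H$ is simple. We will reach a contradiction by replacing $H$ with a tree.
For $v\in H$, let $\partial v$ be the set of neighbours of $v$ in $H$. Let $\Gamma_v$ be the component of $v$ in the graph obtained from $\Gamma$ by deleting the edges of $H$. The graphs $\Gamma_v$ are disjoint.

\medskip\noindent
\emph{Step 1: the rank is additive.} In this step we work over $\F_2$.
We claim that for each $v\in H$, the kernel of $A(\Gamma_v)$ contains a vector $z_v$ whose $v$-coordinate is one.
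If not, then $\delta_v$ is orthogonal to the kernel, so $\delta_v=A(\Gamma_v)y$ for some $y$. We have $y_v=y^\top A(\Gamma_v)y=0$.
Extending $y$ by zero therefore gives $\delta_v=A(\Gamma)y$.
Splitting off an edge $vw$ of $H$ at $w$ now contradicts $(*)$. This proves the claim.

Extend $z_v$ by zero. Then $A(\Gamma)z_v=A(H)\delta_v$, so the image of $A(\Gamma)$ contains that of $A(H)$.
Replacing the basis vectors $\delta_v$, $v\in H$, by the $z_v$ decomposes the form $A(\Gamma)$ as the orthogonal sum of $A(H)$ and the forms $A(\Gamma_v-v)$.
The existence of $z_v$ also shows that $r(\Gamma_v-v)=r(\Gamma_v)$. Hence
\begin{equation}
\label{additive}
r(\Gamma)=r(H)+\sum_{v\in H}r(\Gamma_v).
\end{equation}

\medskip\noindent
\emph{Step 2: a greedy basis.} Let $x=\mu(\Gamma)$ and equip $\Gamma$ with its Perron loads, given by the eigenvector $\xi$. Let $P$ and $Q$ be the two sides of $H$.
Order $P$ so that
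$$s_w=\sum_{v\in\partial w}\xi_v$$
is nondecreasing. Let $J\subset P$ consist of the vertices whose row in $A(H)$ is a sum of earlier rows modulo two, and let $I=P\setminus J$. Then $|I|=r(H)$.
For every $v\in Q$, the earliest vertex $u(v)$ of $\partial v$ lies in $I$.

We claim that $H-J$ is connected. Let $w\in J$ and let $K$ be a component of $H-J$.
The row of $w$ is a sum of rows indexed by $I$. Keeping only the summands indexed by vertices of $K$, we obtain the indicator vector of $\partial w\cap K$.
By Step~1, this vector lies in the image of $A(\Gamma)$.
If $\partial w\cap K$ were a nonempty proper subset of $\partial w$, we could split off the corresponding edges at $w$. The result would be connected because $H-w$ is connected, contradicting $(*)$.
Thus each $w\in J$ has all its neighbours in one component of $H-J$. As $H$ is connected, the claim follows.

\medskip\noindent
\emph{Step 3: an inequality.} We sort the edges of $H$ into three kinds. The edges joining $v\in Q$ to $u(v)$ are \emph{spokes}, the edges that meet $J$ are \emph{loose}, and all others are \emph{links}.
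For $w\in P$, let $a_w=s_w/\xi_w$ be the load that the edges of $H$ put on $w$.
For $v\in Q$, let $a_v$ be the load that the spoke and the loose edges at $v$ put on $v$.

Fix $u\in I$. Let $Q_u=\{v\in Q:u(v)=u\}$ and $S_u=\{u\}\cup Q_u$, and let $b_u$ be the load that the links put on $u$.
If $v\in Q_u$ and $w\in\partial v$, then $s_w\ge s_u$, that is, $\xi_w/\xi_u\ge a_u/a_w$. Hence
$$\frac{\xi_v}{\xi_u}=\frac1{a_v}\bigg(1+\sum_{w\in J\cap\partial v}\frac{\xi_w}{\xi_u}\bigg)\ge\frac{a_u}{a_v}\bigg(\frac1{a_u}+\sum_{w\in J\cap\partial v}\frac1{a_w}\bigg).$$
Inserting this into $a_u=b_u+\sum_{v\in Q_u}\xi_v/\xi_u$ gives
$$1\ge\frac{b_u}{a_u}+\sum_{v\in Q_u}\frac1{a_v}\bigg(\frac1{a_u}+\sum_{w\in J\cap\partial v}\frac1{a_w}\bigg).$$
Choose $c=c(u)\in S_u$ with $a_c$ maximal, and multiply by $a_c$. The term $a_c/(a_va_u)$ is always at least $1/a_v$, and it equals $1/a_u$ if $v=c$. We obtain
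\begin{equation}
\label{key}
a_c\ge b_u+\sum_{y\in S_u\setminus\{c\}}\frac1{a_y}+\sum_{v\in Q_u}\ \sum_{w\in J\cap\partial v}\frac1{a_w}.
\end{equation}

\medskip\noindent
\emph{Step 4: rebuilding the block.} The sets $S_u$ partition the vertices of $H-J$. We build a new graph $H'$ with loads by doing the following for all $u\in I$.
\begin{itemize}
\item Replace the spokes at $u$ by the star on $S_u$ with centre $c(u)$. The edge to $y$ gets load $a_y$ at $y$ and $1/a_y$ at $c(u)$.
\item For each link at $u$, move its end from $u$ to $c(u)$, keeping its loads.
\item Replace each loose edge $vw$ with $v\in Q_u$ by an edge from $c(u)$ to a new leaf, which we call a copy of $w$. It gets load $a_w$ at the leaf and $1/a_w$ at $c(u)$.
\end{itemize}
For each $w\in J$, regard one of its copies as the vertex $w$. Then glue all the $\Gamma_v$ back in, with their loads.

All total loads are at most $x$. Indeed, a vertex $y\in S_u$ retains the load $x-a_y$, coming from $\Gamma_y$ and, if $y\in Q$, from its own links.
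If $y\ne c(u)$, it receives the further load $a_y$. If $y=c(u)$, it receives at most $a_y$, by~\eqref{key}.
A copy of $w\in J$ has total load $a_w$ or $x$.

The graph $H'$ has $e(H)$ edges. The links still join the same pairs of distinct sets $S_u$, so $H'$ has no loops and is connected by Step~2.
Every edge of $H'$ meets the set $C=\{c(u):u\in I\}$.
As long as $H'$ contains a cycle, possibly of length two, choose an edge $cy$ on it with $c\in C$ and split this edge off at $y$.
We end up with a tree $H''$ with $e(H)$ edges, all of which meet $C$. Thus $r(H'')\le|I|=r(H)$, and $H''$ has more vertices than $H$.

Let $\Gamma''$ be the union of $H''$ and the $\Gamma_v$. It is connected and bipartite, it has $e(\Gamma)$ edges, and $\mu(\Gamma'')\le x$ by Lemma~\ref{loads}.
Subadditivity of the rank and~\eqref{additive} give $r(\Gamma'')\le r(\Gamma)$.
Since $\Gamma''$ has more vertices than $\Gamma$, this is the desired contradiction.
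\end{proof}

\section{Minimising pairs of multicurves}
\label{filling}
Fix $g$ and $p$, and let $n=2g+p-2$. A coloured tree is \emph{admissible} if it has at most $g$ black vertices and at least $n$ edges. It is \emph{optimal} if it has the least spectral radius among admissible trees.
Deleting a leaf lowers $\mu$. Hence optimal trees exist, and each of them either has $n$ edges, or has $n+1$ edges and a double edge at every leaf.

\begin{lem}
\label{genus}
Every optimal tree $T$ satisfies $r(T)=g$. In particular, it has exactly $g$ black vertices and at least one white vertex.
\end{lem}

\begin{proof}
Suppose that $r(T)<g$. By Proposition~\ref{reduction}, we get a contradiction from any connected bipartite graph $T'$ with $e(T')=e(T)$, $r(T')\le r(T)+1$ and $\mu(T')<\mu(T)$.

If $T$ has a double edge $uv$, split off one of its two edges at $v$. Both new single edges meet $u$, so this gives such a graph $T'$.

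Otherwise, $T$ is a simple tree. It is not a path, since a path with at least $2g-1$ edges has $r\ge g$. So some vertex of degree at least three carries two pendant paths.
A lemma of Li and Feng~\cite{LF} states the following: if pendant paths of lengths $k\ge l\ge1$ are attached at one vertex of a connected graph with at least one edge, then changing the lengths to $k+1$ and $l-1$ strictly lowers the spectral radius.
By iteration, moving one of the two paths to the end of the other lowers $\mu$. This moves a single edge, so it raises the matching number by at most one.

For the last claim, note that $T$ has at least $\max(2,2r(T))$ vertices.
\end{proof}

\begin{prop}
\label{optimal}
If $T$ is optimal, then $\mu_{g,p}=\mu(T)$, and $T$ is the intersection graph of a pair of multicurves on $\Sigma_{g,p}$ as in Penner's construction.
\end{prop}

\begin{proof}
Let $\Gamma$ be the intersection graph of any filling pair on $\Sigma_{g,p}$.
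The curves decompose the closed surface into $e(\Gamma)$ points, $2e(\Gamma)$ arcs and $F\ge p$ discs, so $e(\Gamma)=2g-2+F\ge n$.
Modulo two, $A(\Gamma)$ is a Gram matrix for the intersection form on $H_1(\Sigma_{g,0};\F_2)$, so $r(\Gamma)\le g$.
Lemma~\ref{order} and Proposition~\ref{reduction} now give $\mu_{g,p}\ge\mu(T)$. By the equality case of Lemma~\ref{order}, it remains to realise $T$.

Deleting the double edges of $T$ leaves simple trees $T_i$, possibly single vertices. Plumb annuli according to $T_i$ and cap off the boundary with discs.
The core curves form a homology basis of the plumbing, with intersection form $A(T_i)$ modulo two. So we get a closed orientable surface of genus $r(T_i)$.
For each double edge $uv$ in turn, form the connected sum at regions adjacent to the curves $u$ and $v$, and push a finger of $u$ through the neck and across $v$.
This creates two intersection points, and all complementary regions are again discs.
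We obtain curves with intersection graph $T$ on a closed surface of genus $\sum r(T_i)=r(T)=g$. The bipartition of $T$ divides them into $\alpha$ and $\beta$.

There are $F=e(T)+2-2g$ regions. If $F=p$, puncture all of them.
Otherwise, $F=p+1$ and every curve carries at least two intersection points. The regions then have $4e(T)>2F$ corners in total, so one of them is not a bigon. Puncture all the others.

In either case, an unpunctured bigon between two curves would consist of a single region, which we have excluded.
By the bigon criterion~\cite{FM}, the curves are in minimal position. In particular, they are essential.
An unpunctured annulus between two components of $\alpha$ could only occur in the second case, and it would contain just one region.
But $\beta$ meets each of its boundary curves at least twice, so the arcs of $\beta$ disconnect it. The same holds with $\alpha$ and $\beta$ exchanged. Hence there are no parallel components.
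\end{proof}

\subsection{Proof of Theorem~\ref{main}}
We use the standard elimination of a tree from its leaves, cf.~\cite{JT}. Fix $x>0$ and let $T$ be a rooted coloured tree.
Let $T_1,\dots,T_d$ be the subtrees rooted at the children of the root, joined to it by edges of multiplicities $\omega_1,\dots,\omega_d$. Define recursively
$$q(T)=\sum_{i=1}^d\omega_i^2\,\iota(q(T_i)),$$
so that $q=0$ for a single vertex.
Induction and Schur complements show that $x\,\mathrm{Id}-A(T)$ is positive definite if and only if $q(T)<x$, and that the diagonal entry of its inverse at the root is then $\iota(q(T))$.
Thus $\mu(T)<x$ if and only if $q(T)<x$.

We claim that $B_{k,n}$, respectively $W_{k,n}$, is the minimum of $q$ over all coloured trees with a black, respectively white, root, with at most $k$ black vertices other than the root, and with at least $n$ edges.
This is clear for $n\le0$. For $n\ge1$, remove from such a tree one subtree $T_1$, together with the edges joining it to the root.
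Let $i$ be the number of black vertices removed. Let $j$ be the number of edges removed, or $n$ if that is smaller.
By induction on $n$ and monotonicity of $\iota$, the value $q(T)$ is at least the term $(i,j)$ in~\eqref{recursion}. The two inner alternatives correspond to the two colours of the root of $T_1$.
Conversely, every finite term is attained by joining two minimising trees. This proves the claim.

An optimal tree can be rooted at a white vertex, by Lemma~\ref{genus}. So by Proposition~\ref{optimal}, we have $\mu_{g,p}<x$ if and only if $W_{g,2g+p-2}(x)<x$.
By~\eqref{recursion}, the function $W_{g,2g+p-2}\colon(0,\infty)\to[0,\infty]$ is continuous and nonincreasing. Hence $\mu_{g,p}$ is its unique fixed point.
The last statement of the theorem follows from Proposition~\ref{optimal} and Lemma~\ref{order}. \qed

\section{Surfaces with few punctures}
\label{few}
In this section, $g\ge1$.

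\subsection{Proof of Theorem~\ref{explicit}(a)}
The connected graphs with $\mu<2$ are the Dynkin diagrams $A_k$, $D_k$, $E_6$, $E_7$ and $E_8$. Their spectral radii are $2\cos(\pi/M)$ with $M=k+1$, $2k-2$, $12$, $18$ and $30$, respectively~\cite{BH}.
For $p=1,2,3$, the trees $A_{2g}$, $A_{2g+1}$, $D_{2g+2}$ become admissible when a side with $g$ vertices is coloured black.
So an optimal tree is a Dynkin diagram with $2g+p-1$ vertices and $r=g$.
For $p\le2$, type $A$ has the least spectral radius.
For $p=3$, the candidates of types $A$ and $E$ have perfect matchings, so they have $r=g+1$. Only $D_{2g+2}$ remains. \qed

\subsection{A circle homeomorphism}
Now let $4\le p\le g+4$. Caterpillars with spectral radius above $\sqrt{2+\sqrt5}$ were built by a greedy procedure by Shearer~\cite{Sh}, and evenly spaced patterns like $m_i-m_{i-1}$ solve many optimisation problems, see~\cite{Si}.
Here the pattern comes from a periodic orbit of a circle homeomorphism, which also provides the lower bound.

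Let $\gamma=\frac{1+\sqrt5}2$, and write $c^*=c/(c-1)$ for $c>1$, so that $1/c+1/c^*=1$.
The involution $c\mapsto c^*$ fixes $2$ and exchanges $\gamma$ and $\gamma+1$.
Define $\tau\colon\R\to\R$ by $\tau(c)=c^*$ on $[\gamma,\gamma+1]$ and $\tau(c+1)=\tau(c)-1$. This is a continuous decreasing involution. Therefore
$$f_X(c)=X-\tau(c)$$
is an increasing homeomorphism that commutes with integer translations, and $\tau f_X\tau=f_X^{-1}$.
The number $f_X^g(2)$ is continuous and strictly increasing in $X$. It equals $2$ for $X=4$ and $2+g$ for $X=5$. So there is a unique $X\in[4,5]$ with
\begin{equation}
\label{periodic}
f_X^g(2)=2+g\rho.
\end{equation}
Iterating~\eqref{periodic} and passing to common denominators shows that $X=X(\rho)$ depends only on $\rho$ and is strictly increasing in $\rho$. We fix this $X$ and write $f=f_X$.

Let $O=\{f^i(2)+j:i,j\in\Z\}$. This set is finite modulo $\Z$.
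The $g$-th iterate of the increasing map $f^i+j$ sends $2$ to $2+g(i\rho+j)$, so $f^i(2)+j-2$ has the same sign as $i\rho+j$. It follows that
$$h(f^i(2)+j)=2+i\rho+j$$
is a well-defined and strictly increasing function on $O$.
On each complementary interval of $O$, let $h$ be the mean of its values at the two endpoints.
Then $h\colon\R\to\R$ is nondecreasing, and $h(c)<h(c')$ whenever $c<c'$ and one of the two points lies in $O$.
The maps $c\mapsto c+1$, $f$, $\tau$ and $f\tau\colon c\mapsto X-c$ preserve $O$. The identities
\begin{equation}
\label{symmetries}
\begin{aligned}
h(c+1)&=h(c)+1,&\qquad h(f(c))&=h(c)+\rho,\\
h(\tau(c))&=4-h(c),& h(X-c)&=4+\rho-h(c)
\end{aligned}
\end{equation}
hold on $O$, and hence everywhere. In particular, $h$ fixes the integers, $h(\gamma)=3/2$, and $X$ is a point of $O$ with $h(X)=4+\rho$.

Define a nondecreasing function $\kappa$ on $[1,\infty)$ by
$$\kappa(c)=\begin{cases}1&\text{if }1\le c\le3/2,\\4-h(c^*)&\text{if }3/2\le c\le2,\\h(c)&\text{if }c\ge2.\end{cases}$$
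It fixes the positive integers. We have $c^*=\tau(c)$ on $[\gamma,2]$ and $c^*\ge2+1/c=\tau(c)$ on $[3/2,\gamma]$. Hence $\kappa\le h$, by~\eqref{symmetries}.

\begin{lem}
\label{charge}
Let $d\ge1$ and $1\le c_1\le\dots\le c_d$.
\begin{enumerate}
\item[(i)] If $\sum1/c_i\le1$, then $\sum\kappa(c_i)\ge3d-2$.
\item[(ii)] If $\sum c_i<X$, then $\sum\kappa(c_i)\le4+\rho$. The inequality is strict if at most one $c_i$ exceeds $3/2$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) We have $c_i\ge i$, so it suffices to show that $\kappa(c_1)+\kappa(c_2)\ge4$ when $d\ge2$. This is clear if $c_1\ge2$.
If $c_1\le3/2$, then $c_2\ge c_1^*\ge3$. In the remaining case, $\kappa(c_2)\ge h(c_1^*)=4-\kappa(c_1)$.

(ii) Let $l$ be the number of terms that are at most $3/2$. If there is no other term, the sum is $l=h(l)<h(X)$.
If there is one other term $a$, the sum is at most $h(a+l)<h(X)$.
If there are two other terms $a$ and $b$, the sum is at most
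$$h(a)+h(b+l)\le h(a)+h(X-a)=4+\rho.$$
Since $X\le5$, the only remaining possibility is that $l=0$ and there are three terms $3/2<a\le b\le c$. Then $c<X-3\le2$.

If $a^*\ge b+1$, then $\kappa(a)\le3-h(b)\le3-\kappa(b)$. Together with $\kappa(c)\le h(X-3)=1+\rho$, this proves the claim.

If $a^*<b+1$, then $(a-1)b>1$. This gives $b>\gamma$ and $a+b>1+1/b+b>2\gamma$. Hence $X>3\gamma$, so that $X-3\in(\gamma,2]$ and $1/(X-4)<2\gamma-2$. Therefore
$$c<X-2\gamma<X-2-\frac1{X-4}=f(X-3)-1,$$
and $\kappa(c)\le2\rho$ by~\eqref{symmetries}. On the other hand, $a+b\le10/3$ implies
$$a^*+b^*\ge2+\frac4{a+b-2}\ge5\ge X.$$
So $h(a^*)+h(b^*)\ge4+\rho$, that is, $\kappa(a)+\kappa(b)\le4-\rho$. Adding the two bounds completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{explicit}(b)}
Let $x=\sqrt{X}$. We show that $\mu(T_{g,p})\le x\le\mu_{g,p}$.
With the $u_i$ coloured black, $T_{g,p}$ is admissible, so these are then equalities. The two special values follow from $X(0)=4$ and $X(1)=5$.
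Given a system of loads, the \emph{cost} of an edge at a black end is $x$ times its load there.

Let $c_i=f^i(2)-m_i\in O$. Then $3/2\le h(c_i)\le5/2$, so $c_i\in[\gamma,\gamma+1]$. We have $c_0=c_g=2$ and, by the definition of $f$,
$$c_{i-1}^*+c_i+(m_i-m_{i-1})=X.$$
In $T_{g,p}$, give cost $c_i$ to the edge $u_iv_i$, cost $c_i^*$ to the edge $v_iu_{i+1}$, and cost one to every pendant edge. All total loads equal $x$, so $\mu(T_{g,p})\le x$.

Now let $T$ be optimal and suppose that $\mu=\mu(T)<x$. Since $T$ has at least four edges, $\mu\ge\sqrt3$. Moreover, $T$ has no double edge, as a double edge and an adjacent edge would force $\mu\ge\sqrt5$.
Use the Perron loads. Every load is at least $1/\mu$, so every cost exceeds one. Let $S$ be the sum of $\kappa$ over the costs at all black ends of edges.

At a black vertex, the costs add up to $x\mu<X$, so Lemma~\ref{charge}(ii) applies. An edge to a white leaf has cost $x/\mu<3/2$.
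If we root $T$ and take a black vertex farthest from the root, then all its children are white leaves, so the inequality is strict there. Hence
$$S<g(4+\rho)=4g+p-4.$$

At a white vertex of degree $d$, the inverse costs of the incident edges add up to $\mu/x<1$. By Lemma~\ref{charge}(i), these edges contribute at least $3d-2$ to $S$.
An edge with two black ends has two costs with product $X\ge4$, so it contributes at least $1+2=3$.
There are $e(T)+1-g$ white vertices, and thus
$$S\ge3e(T)-2\big(e(T)+1-g\big)=e(T)+2g-2\ge4g+p-4.$$
This is a contradiction. \qed

\subsection{Proof of Corollary~\ref{largegenus}}
The case $p\le4$ follows from Theorem~\ref{explicit}. For $4\le p\le g+4$, we have shown that $\mu_{g,p}^2=X(\rho)$, which is strictly increasing in $\rho$.

The periodic function $c+\tau(c)$ has range $[4,2+\sqrt5]$. For $X$ in this interval, $f_X$ has a fixed point and hence bounded orbits. For all $X$, we have $f_X(c)\ge c+X-2-\sqrt5$.
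By~\eqref{periodic}, it follows that
$$2+\sqrt5<X(\rho)\le2+\sqrt5+\rho\qquad\text{for }\rho>0.$$
This gives the limit for fixed $p\ge5$.

Finally, let $0<\rho<1$. The map $f$ has a positive derivative outside $\gamma+\Z$. On $\gamma+\Z$, its left and right derivatives are $\gamma^{-2}$ and $\gamma^2$.
So $f^g$ is not differentiable at $\gamma$. Hence the function $f^g(c)-c-g\rho$, which vanishes at $2$, does not vanish identically.
For all $X'$ close to $X(\rho)$ on a suitable side, $f_{X'}^g(c)-c-g\rho$ therefore takes both signs, and $f_{X'}$ has rotation number $\rho$.
Such an $X'$ cannot equal $X(\rho')$ for any $\rho'\ne\rho$. So the strictly increasing function $X(\cdot)$ jumps at $\rho$. \qed

\section{Surfaces with many punctures}
\label{many}

\subsection{Proof of Theorem~\ref{explicit}(c)}
Let $(p,X,\sigma)$ be $(2g+4,6,1)$ or $(6g+6,8,3/2)$, and let $x=\sqrt X$. We have to show that $\mu_{g,p}=x$. In both cases,
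\begin{equation}
\label{count}
\sigma Xg=(2g+p-2)+(4\sigma-2)(g-1).
\end{equation}

Take the path $u_1v_1\cdots v_{g-1}u_g$ with the $u_i$ black, and give all its edges cost two.
If $X=6$, attach $2g+4$ white leaves of cost one so that the costs at each $u_i$ add up to six.
If $X=8$, attach $2g+2$ white double edges, each by a single edge of cost two, so that the costs at each $u_i$ add up to eight. Both edges of such a double edge get load $x/2$ at the leaf.
These trees have $2g+p-2$ edges and all total loads equal $x$. Hence $\mu_{g,p}\le x$.

Suppose that an optimal tree $T$ has $\mu(T)<x$. Two adjacent double edges would give $\mu(T)\ge\sqrt8$, so each component $K$ of the white subgraph has one or two vertices.
Let the vector $\mathbf d$ list their numbers of black neighbours, let $d\ge1$ be the sum of its entries, and put
$$Q_K=x\,\mathbf d^\top(x\,\mathrm{Id}-A(K))^{-1}\mathbf d.$$
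Evaluate the positive definite form $x\,\mathrm{Id}-A(T)$ on the vector that equals one on black vertices and $(x\,\mathrm{Id}-A(K))^{-1}\mathbf d$ on each $K$. If $b$ edges have two black ends, this gives
$$Xg>2xb+\sum_KQ_K.$$

Let $e_K$ be the number of edges that meet $K$. We claim that
$$\sigma Q_K\ge e_K+(4\sigma-2)(d-1).$$
If $K$ is one vertex, then $Q_K=d^2$ and $e_K=d$, and the claim reads $\sigma(d-2)^2+d-2\ge0$, which is true.
If $K$ is a double edge, then $e_K=d+2$ and
$$Q_K=\frac{X(d_1^2+d_2^2)+4xd_1d_2}{X-4}\ge\frac{x}{2(x-2)}\,d^2\ge\frac32d^2.$$
For $d\ge2$, this gives $Q_K\ge d^2+2$, and the claim follows from the previous case. For $d=1$, we have $\sigma Q_K=\sigma X/(X-4)=3=e_K$.

Since $T$ is a tree, $b+\sum_K(d-1)=g-1$. Using $2\sigma x\ge1+(4\sigma-2)$, we conclude that $\sigma Xg>e(T)+(4\sigma-2)(g-1)$. This contradicts~\eqref{count}. \qed

\subsection{Proof of Theorems~\ref{explicit}(d) and~\ref{uniform}}
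We begin with the upper bounds. For $g=0$, the white path with $\lceil p/2\rceil$ vertices is admissible and has spectral radius $4\cos\frac\pi{\lceil p/2\rceil+1}$.

For $g\ge1$, let $M=\lceil p/(12g+2)\rceil+10$, $\theta=\pi/M$ and $x=4\cos\theta$.
Take black vertices $u_1,\dots,u_g$ and join consecutive ones through white paths with $b$ vertices.
Then attach $5g+2$ pendant white paths with $a$ vertices so that every $u_i$ has degree seven. The resulting coloured tree $T$ has
$$e(T)=(5g+2)(2a-1)+2b(g-1).$$
We choose $a$, $b$ and a positive vector $\xi$ such that $T$ is admissible and $A(T)\xi\le x\xi$. This implies $\mu_{g,p}\le x$, which is the upper bound of Theorem~\ref{uniform}.

If $M\ge16$, let $a=M-8$ and $b=M-15$. Then
$$e(T)=(12g+2)M-115g-4\ge2g+p-2.$$
Let $\xi$ equal $2\sin7\theta$ on the black vertices. On pendant paths, starting at the leaf, give it the values $\sin i\theta$ for $1\le i\le M-8$. On connecting paths, give it the values $\sin i\theta$ for $8\le i\le M-8$.
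Equality holds at all white vertices. At black vertices we need $7\sin8\theta\le8\cos\theta\sin7\theta$. This is equivalent to $7\tan\theta\le\tan7\theta$, which holds by convexity.

If $11\le M\le15$, let $a=\lfloor M/2\rfloor$ and $b=1$. Then
$$e(T)+2-2g\ge(5g+2)(M-2)\ge(12g+2)(M-10)\ge p.$$
Let $\xi$ equal one on the black vertices, $2/x$ on the connecting vertices, and $\sin(i\theta)/(2\sin((a+1)\theta))$ for $1\le i\le a$ on the pendant paths.
Again, equality holds at all white vertices. Since $a\theta\le\pi/2$, every neighbour of a black vertex has value at most $2/x$. It remains to note that $x^2\ge16\cos^2(\pi/11)>14$.

We turn to the lower bounds. We now know that $\mu_{g,p}<4$, so we can write $\mu_{g,p}=4\cos\theta$ for a new angle $\theta=\pi/N_{g,p}\in(0,\pi/2)$. For $t>0$, let
$$\psi(t)=\arg(1-te^{-i\theta})=\int_0^t\frac{\sin\theta}{1-2s\cos\theta+s^2}\,ds.$$
This function is positive and increasing, and it satisfies
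$$\psi(t)+\psi(1/t)=\pi-\theta,\qquad\psi(2\cos\theta)=\pi-2\theta.$$
The integrand is symmetric about $\cos\theta$ and decreases away from this point. So among subintervals of $[0,2\cos\theta]$ of a given length, the initial one has the least integral. Hence
\begin{equation}
\label{superadditive}
\psi(t)+\psi(t')\le\psi(t+t')\qquad\text{if }t+t'\le2\cos\theta.
\end{equation}

Let $T$ be optimal, with $w$ white vertices, and use the Perron loads. For adjacent vertices $u$ and $v$, consider the load that the one or two edges between them put on $u$.
Let $t(u,v)$ be half this load if $u$ is white, and twice this load if $u$ is black.
Then $t(u,v)t(v,u)$ equals four if both vertices are black, and one otherwise. So each of the $w+g-1$ adjacent pairs satisfies
$$\psi(t(u,v))+\psi(t(v,u))\ge\pi-\theta.$$

At a white vertex $u$, the numbers $t(u,v)$ add up to $2\cos\theta$. By~\eqref{superadditive}, we get $\sum_v\psi(t(u,v))\le\pi-2\theta$.
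At a black vertex $u$, they add up to $8\cos\theta$. As long as two of them have sum at most $2\cos\theta$, merge them. By~\eqref{superadditive}, this does not decrease the sum of the values of $\psi$.
In the end, any two terms have sum greater than $2\cos\theta$, so at most seven terms remain. Hence $\sum_v\psi(t(u,v))\le7(\pi-\theta)$.
Summing over all vertices gives
$$(w+g-1)(\pi-\theta)\le w(\pi-2\theta)+7g(\pi-\theta),$$
that is,
$$w\le(6g+1)(N_{g,p}-1).$$
On the other hand, $2g+p-2\le e(T)\le2(w+g-1)$, so $w\ge\lceil p/2\rceil$.
This proves the lower bound of Theorem~\ref{uniform}. For $g=0$, it matches the upper bound and proves Theorem~\ref{explicit}(d).
The remaining claims of Theorem~\ref{uniform} follow because $\lambda=9+4\sqrt5$ solves $\lambda+\lambda^{-1}=18$. \qed

\end{document}
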